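# Exact scaling and log-periodicity of the micro-transition cascade in BFW percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the asymptotic law of the micro-transition cascade in the Bohman–Frieze–Wormald model. The largest cluster outgrows size $k$ at a distance of order $k^{-1/2}$ from the threshold, rather than $k^{-1}$ as simulations had suggested. The next term has order $1/k$ and an amplitude periodic in $\log_2k$. It reflects a discrete scale invariance of the whole cluster-size distribution.

### Introduction

Percolation describes how local links build global connectivity in gels, porous media and contact networks [1]. When the onset is abrupt, one would like to locate it while all clusters are still small.

Chen, Schröder, D'Souza, Sornette and Nagler [2] proposed using *micro-transitions*, the link densities $p_k$ at which the largest cluster grows from $k$ to $k+1$. For the Bohman–Frieze–Wormald (BFW) model [3,4], their simulations gave $\log(p_{k+1}/p_k)\propto k^{-b}$ with $b\approx2$. Equivalently, $p_c-p_k\propto k^{-\sigma}$ with $\sigma\approx1$. Analytically, they obtained $p_2$ and a formal recursion for later positions.

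Discrete scale invariance (DSI) is invariance under the powers of one scaling ratio, and it produces log-periodic amplitudes [5]. Ref. [2] found it in a model where the two smallest clusters always merge. It was later found above the threshold in models with fractional growth [6]. For BFW, Refs. [7,8] argued heuristically that clusters accumulate near the maximal allowed size and that the smallest of them merge first. A variant with a constant acceptance bound was studied in Ref. [9]. We know of no derivation of the BFW cascade law.

Here we prove that $\sigma=1/2$ and $b=3/2$ for the model of Ref. [2], and we obtain the amplitude and the first correction. We also show that the stochastic model has a log-periodic scaling form, whose oscillation is provably nonzero in part of parameter space. Proofs are in the Supplementary Information.

### The capped process

Start with $N$ isolated nodes and a cap $k=2$. At step $U$, with $t$ links accepted so far, sample a uniformly random link. Accept it if it creates no cluster larger than $k$. Otherwise reject it if $t/U\ge g_k$; if $t/U<g_k$, raise $k$ by one and examine it again. We take

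$$g_k=\alpha+\epsilon_k,\qquad \epsilon_k=(\gamma k)^{-\beta},\qquad 0<\alpha<1,\quad 0<\beta<1,\quad\gamma>0 .$$

The simulations of Ref. [2] have $\gamma=2$ and $\beta=1/2$. Let $k_0$ be the least $k\ge2$ with $g_k<1$.

Put $u=U/N$, and let $v_j$ be the fraction of nodes in clusters of size $j$. The rate equations are $v_1(0)=1$ and, for every function $\psi$,

$$\frac{d}{du}\sum_j\frac{\psi(j)}{j}v_j=\sum_{l+m\le k}v_lv_m\,[\psi(l+m)-\psi(l)-\psi(m)].\tag{1}$$

The link density is $p=1-\sum_jv_j/j$. The cap equals $k$ during *stage* $k$, the interval $(u_{k-1},u_k]$. Here $u_{k_0-1}=0$, and $u_k$ is the first time after $u_{k-1}$ with $p=g_ku$. Define

$$p_k=g_ku_k,\qquad u_c=\lim u_k,\qquad p_c=\lim p_k=\alpha u_c .$$

Let $v_j^*$ be the limit of $v_j$ as $u\uparrow u_c$, and set

$$S=1-\sum_jv_j^*,\qquad P_c=1-S^2,\qquad \kappa=\alpha-P_c .$$

Thus $S$ is the fraction of nodes whose clusters diverge at $u_c$. The following statement connects these quantities to the graph.

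**Proposition.** *Let $N\to\infty$, and let $C_1$ be the largest cluster size.*

*(a) For fixed $k\ge k_0$, the jump $C_1:k\to k+1$ occurs with probability tending to one, at link density $p_k+o(1)$. Up to then the cluster sizes follow Eq. (1).*

*(b) We have $0<P_c<\alpha$. At every link density above $p_c$, $C_1\ge(\kappa-o(1))N$ with probability tending to one.*

So $p_c$ is the percolation threshold, and part (b) agrees with the discontinuity observed in Ref. [4]. In the results below, $N\to\infty$ is taken before $k\to\infty$.

### The law of the cascade

**Theorem 1.** *As $k\to\infty$,*

$$p_c-p_k\sim A\,\epsilon_k,\qquad A=\frac{P_c\,u_c}{\kappa}>0 .\tag{2}$$

*Along a set of integers of density one, $\log(p_{k+1}/p_k)\sim \beta A\,\epsilon_k/(p_ck)$.*

Hence $\sigma=\beta$ and $b=1+\beta$ for every $\alpha$.

The mechanism is a balance of acceptance rates. Near $u_c$, links between two large clusters are mostly rejected and other links are mostly accepted. The acceptance rate is therefore close to $P_c$, and the surplus $p-\alpha u\approx\epsilon_ku_c$ is used up at rate $\kappa$. The main difficulty is to prove that $\kappa$ is strictly positive.

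### Discrete scale invariance

Call $\log_2j$ modulo 1 the *phase* of a cluster of size $j$. Large clusters merge almost as soon as the cap allows it, when both have size close to $k/2$. Such a doubling preserves the phase. The same conservation law holds exactly for coagulation with a diagonal kernel [10]; here it emerges from the cap.

Write $\{\cdot\}$ for the fractional part.

**Theorem 2.** *There is a measure $\mu$ of mass $S$ on $\mathbb R/\mathbb Z$ with the following property. Let $u\uparrow u_c$ along a sequence on which $\log_2k\to x$ modulo 1, where $x$ is not an atom of $\mu$. Then for every continuous $F$ on $[0,1]$,*

$$\sum_jv_jF(j/k)\to(1-S)F(0)+\int F\big(2^{-\{x-\theta\}}\big)\,\mu(d\theta).\tag{3}$$

Take $F(y)=y$ and use Eq. (2). The mean cluster size then diverges as $(p_c-p)^{-1/\beta}$ times a periodic function of $\log(p_c-p)$. The scaling ratio is $2^\beta$, which is $\sqrt2$ for the model of Ref. [2].

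The same measure enters the positions of the micro-transitions. Define the 1-periodic function

$$\Phi(x)=\int2^{\{x-\theta\}}\mu(d\theta),\qquad S\le\Phi\le2S .$$

**Theorem 3.** *Let $\beta\ge1/2$. The sum $\chi_*=\sum_jjv_j^*$ is finite. If $k\to\infty$ with $\log_2k$ converging modulo 1 to a non-atom of $\mu$, then*

$$p_c-p_k=A\epsilon_k+B\epsilon_k^2+\frac{\alpha}{\kappa}\,\frac{\Phi(\log_2k)}{k}+o(1/k),\qquad B=\frac{2\alpha S^2\chi_*u_c^2}{\kappa^3}-\frac A\kappa .\tag{4}$$

No Fourier coefficient of $2^{\pm\{x\}}$ vanishes. So these periodic amplitudes are constant exactly when $\mu$ is uniform.

**Theorem 4.** *Fix $\beta$ and the ratio $\gamma^{-\beta}/\alpha$. As $\alpha\to0$, $\mu$ converges weakly to the unit mass at $0$. In particular, $\Phi$ is not constant for small $\alpha$.*

In this limit $\Phi(\log_2k)/k$ becomes $2^{-\lfloor\log_2k\rfloor}$, the doubling cascade of Ref. [2].

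### Relation to the measured exponent

Equation (4) suggests why the simulations gave $\sigma\approx1$. The amplitude $A$ is small when few nodes remain in small clusters, whereas $\Phi\ge S$.

For a rough estimate, take the value $p_c=0.998$ reported in Ref. [2] for $\alpha=0.3$, and suppose that most small clusters are isolated nodes. Then $1-S\approx0.002$, and the leading term is about $0.03\,k^{-1/2}$. It overtakes the $1/k$ term only for $k$ of order $10^3$.

This matters for predicting the threshold. For $\beta=1/2$, the extrapolation $2p_{2k}-p_k$, appropriate to $\sigma=1$, underestimates $p_c$ by $(\sqrt2-1+o(1))A\epsilon_k$. Under the conditions of Theorem 3, three points of equal phase cancel all the terms displayed in Eq. (4), including the unknown $\Phi$:

$$p_c=\frac{2\sqrt2\,p_{4k}-(2+\sqrt2)\,p_{2k}+p_k}{\sqrt2-1}+o(1/k).$$

### Conclusion

The BFW cascade has two contributions. The absorption of small clusters sets the exponent $\sigma=\beta$. The doubling of large clusters gives a log-periodic term of order $1/k$.

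Theorems 1–3 cover all the BFW parameters simulated in Ref. [2]. We have not proved that $\mu$ is nonuniform at those particular values, so there the periodic amplitudes could be constant.

---

# Supplementary Information

Positive constants $c,C$ may depend on $\alpha,\beta,\gamma$. *Mass* means fraction of nodes, *late* means that the cap is large, and *block* $K$ consists of the stages $K<k\le2K$. We fix $\lambda\in(\beta,1)$ and put $v_j=0$ for $j\le0$.

## I. The thermodynamic limit and basic bounds

Let $X(u)$ be the cluster size of a tagged node. This Markov chain starts at 1 and jumps from $l$ to $l+m$ at rate $2lv_m$ when $l+m\le k$. By Eq. (1), its law is $v(u)$. With $X'$ an independent copy, define

$$P=\dot p=\Pr(X+X'\le k),\qquad R=1-P,$$

$$S_L=\Pr(X>L),\qquad T_w=\Pr(X>k-w),\qquad \chi=\sum_{j\le L}jv_j .$$

The cutoff $L$ in $\chi$ is specified at each use. Since $X$ is nondecreasing, the limits $v_j^*$ exist, and within a stage $P$ decreases and $T_w$ increases.

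Thus $p-g_ku$ is concave in stage $k$. It is positive just after $u_{k-1}$, and $p<1$, so it crosses zero once and with negative slope. Together with $\dot v_1\ge-2v_1$, this gives

$$R(u_k)>1-g_k,\qquad u_c\le1/\alpha,\qquad v_1\ge e^{-2/\alpha}.\tag{S1}$$

By induction, $v_j>0$ for all $j\le k$ in stage $k$.

*Proof of Proposition (a).* We use the differential equation method [11], applied to this model in Ref. [3]. It concerns a finite-dimensional chain with bounded increments whose mean increment at $Nz$ is $H(z)+O(1/N)$, with $H$ Lipschitz. The rescaled chain converges in probability to the solution of $\dot z=H(z)$, uniformly on bounded time intervals. At fixed cap, the cluster counts form such a chain, with limit (1). Links inside clusters have probability $O(1/N)$.

No link is rejected at a cap below $k_0$, so we may start at cap $k_0$. The first rejection test occurs at a step diverging in probability. During the first $\eta N$ steps, each link is oversized with conditional probability at most $4\eta$. For small $\eta$, the law of large numbers shows that the cap stays at $k_0$ during these steps with probability tending to one.

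Afterwards, the negative slope at the crossing and $R>0$ imply that stage $k$ ends at step $(u_k+o(1))N$. The cap rises by exactly one, since $t/U=g_k+o(1)>g_{k+1}$. Because $v_1v_k>0$, a cluster of size $k+1$ appears within $o(N)$ steps. Induction on $k$ completes the proof. ∎

We need three bounds. First, $p_k=g_ku_k$ gives, for $k>k_0$,

$$\int_{u_{k-1}}^{u_k}(g_k-P)\,du=(g_{k-1}-g_k)u_{k-1},\qquad\text{so}\qquad u_k-u_{k-1}\ge ck^{-1-\beta}.\tag{S2}$$

Second, insert the subadditive function $\psi(j)=\min(j/L,1)$ into Eq. (1):

$$\int_0^{u_c}\Pr(X\ge L,\ X'\ge L,\ X+X'\le k)\,du\le1/L .\tag{S3}$$

This plays the role of the sprinkling argument in Ref. [12].

Third, for integers $j\le L$ and $K_0<K$,

$$\sum_{K_0<k\le K}T_j(u_k)\le j\,(1+K/L)+2K\int_{u_{K_0}}^{u_K}\chi\,T_{2L}\,du .\tag{S4}$$

To see this, let $x_0<x_1<\cdots$ be the values of $X$ on $[u_{K_0},u_K]$. Assign each $k$ with $X(u_k)>k-j$ to the least $n$ such that $k<x_n+j$. Then $x_n\le X(u_k)\le k$. So index $0$ receives at most $j$ stages, and index $n\ge1$ receives at most $\min(j,x_n-x_{n-1})$.

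At most $K/L$ jumps exceed $L$. A jump of size at most $L$ that receives a stage started within $2L$ of the cap. The expected total size of such jumps is at most the last term of (S4).

## II. Conservation of the phase

Let $q=\lceil5/(1-\beta)\rceil$. The stages $2n^q<k\le2(n+1)^q$ last at least $cn^{-1-q\beta}$ in total. During them, any two clusters of size at most $n^q$ may merge. By (S3), there is a time $s_n$ in these stages at which the mass $\ell_n$ with sizes in $((n-1)^q,n^q]$ satisfies

$$\ell_n^2\le Cn^{1+q\beta-q}\le Cn^{-4}.$$

Set $h=n^q$ for $s_n\le u<s_{n+1}$, and call a cluster *large* if its size exceeds $h$. Then

$$2h<k\le2h(1+Ck^{-1/q}).$$

Let $Q$ be the mass of large clusters and $\mu_u=\sum_{j>h}v_j\delta_{\log_2j}$ their phase distribution. Let $Y$ be the probability that $X,X'$ are both large and $X+X'\le k$. Write $y_k$ for the integral of $Y$ over stage $k$. By (S3), for late $K$,

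$$\sum_{k>K}y_k\le3/K .\tag{S5}$$

**Lemma 1.** *The measures $\mu_u$ converge weakly to a nonzero measure $\mu$.*

Until Sec. V, $S$ denotes the mass of $\mu$. There we show that this agrees with the main text.

*Proof.* The mass $Q$ increases between the times $s_n$ and drops by $\ell_n$ at $s_n$. The drops are summable, so $Q$ has a limit $S$.

Let $f$ be 1-periodic with $|f|,|f'|\le1$. Apply Eq. (1) to $\psi(j)=jf(\log_2j)\mathbf 1_{j>h}$. The function $jf(\log_2j)$ is 3-Lipschitz. Hence mergers with at most one large partner contribute at most $3\dot Q$ in absolute value.

If both partners $l,m$ are large, then $(l+m)/2l$ and $(l+m)/2m$ are $1+O(k^{-1/q})$. By periodicity, the bracket in Eq. (1) is $O(k^{1-1/q})$. Summing (S5) over dyadic blocks, these mergers contribute $O(K^{-1/q})$ after $u_K$. The drops after $u_K$ also total $O(K^{-1/q})$. Therefore

$$\text{total variation of }\int f\,d\mu_u\text{ after }u_K\ \le\ 3\,[S-Q(u_K)]+CK^{-1/q}.\tag{S6}$$

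This proves convergence. Every rejected link touches a large cluster, so (S1) gives $2S\ge1-\alpha$. ∎

Fix an integer $M\ge16/S$. Divide the circle into the arcs $[n/M,(n+1)/M)$, and put $\mu_n=\mu([(n-1)/M,(n+1)/M])$. Then $\sum_n\mu_n\le3$.

If the phase of $k$ lies in arc $n$ and $w\le k/2M$, Lemma 1 gives $T_w\le\mu_n+o(1)$. Each arc accounts for $O(K/M)$ stages of block $K$. Since $M$ is arbitrary,

$$\sum_{K<k\le2K}T_w(u_k)=o(K)\qquad\text{if }w=o(K).\tag{S7}$$

Call arc $n$ and its stages *light* if $\mu_n\le6/M$. At least half the arcs are light, so every late block $K$ has at least $K/4$ light stages.

In a late light stage with $L\le k/2M$, we have $T_L\le7/M$. The mass with sizes in $(h,k-L]$ is then at least $S/2$. Consequently,

$$\text{a cluster of size }j\le L\text{ joins a large one at rate}\ge Sj,\qquad \dot S_L\ge S\chi .\tag{S8}$$

**Lemma 2.** *For $L\le k=k(u)$ we have $S_L(u)\le S+Ce^{-cL\epsilon_k}$. In particular, the mass with sizes in $(L,h]$ tends to zero if $L\epsilon_k\to\infty$.*

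*Proof.* Fix $M$. By (S2), the light stages of block $K$ last at least $c\epsilon_K$. So (S8) gives

$$S_L(u_K)\le S_{K/2M}(u_{2K})+e^{-cL\epsilon_K}.$$

Iterate, replacing $(K,L)$ by $(2K,K/2M)$. The further errors sum to at most $Ce^{-cK\epsilon_K}$.

It remains to show that $S_{K/2M}(u_{2K})\le S+o(1)$. By (S2) and (S3), at some time $s$ in block $2K$ the mass in $(K/2M,h]$ is $O((K\epsilon_K)^{-1/2})$. Thus $S_{K/2M}(u_{2K})\le S_{K/2M}(s)\le Q(s)+o(1)$. Finally, $S_L(u)\le S_L(u_k)$. ∎

## III. Positivity of $\kappa$

**Lemma 3.** $S^2>1-\alpha$.

*Proof.* Suppose that $S^2\le1-\alpha$. We will find a stage that violates (S1).

Fix $1<\xi<\zeta<1/\beta$. We take $M$ large and then let $L\to\infty$. The constants in this proof do not depend on $M$.

Consider caps between $L^\xi$ and $L^\zeta$. There $L=o(k)$ and $L\epsilon_k\ge cL^{1-\beta\zeta}$. By Lemma 2, the nonincreasing function

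$$\Gamma(u)=S+L^{-2}-S_L(u)$$

lies in $[0,2]$. It measures the mass that has yet to be absorbed.

*Step 1: a lower bound on $\Gamma$.* A rejected link either joins two clusters larger than $L$ or touches a cluster within $L$ of the cap. In light stages, therefore,

$$R\le S_L^2+2T_L\le1-\alpha+14/M+o(1),$$

so $g_k-P\le15/M$. By (S2), the light stages of block $K$ last at least $cM\epsilon_K$. During them, $-\dot\Gamma\ge S\chi\ge Sv_1$. For $L^\xi\le K\le L^\zeta/2$, it follows that

$$\Gamma(u_K)\ge cM\epsilon_K,\qquad \chi(s)\le C\,\Gamma(u_K)/\epsilon_K\ \text{ for some }s\in[u_K,u_{2K}].\tag{S9}$$

*Step 2: a run on which $\Gamma$ changes little.* A *run* is a maximal set of consecutive stages in one light arc. There are at least $cM\ln L$ runs between $L^\xi$ and $L^\zeta/2$. By (S9), $\Gamma$ stays in $[1/L,2]$ on them. Hence some run $I=(K_0,K]$ satisfies

$$\Gamma(u_{K_0})\le(1+C/M)\,G,\qquad G:=\Gamma(u_K).$$

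This run has at least $K/2M$ stages, and (S8) gives $\int_I\chi\,du\le CG/M$.

*Step 3: rejections on this run.* Take $s$ from (S9). For $k\in I$, consider a rejected pair with $X(u_k)\le L$. Either $X(s)>L$, or $X(u_k)\le X(s)\le L$. Therefore

$$R(u_k)\le S_L(u_k)^2+2\Gamma(u_k)T_L(u_k)+2\sum_{j\le L}v_j(s)T_j(u_k).$$

The first term is at most $(S+L^{-2}-G)^2\le S^2-SG+3L^{-2}$. The second is at most $CG/M$. By (S4) and $T_{2L}\le7/M$, the average of the third over $k\in I$ is at most

$$CM\chi(s)/L+C\int_I\chi\,du\le o(G)+CG/M .$$

Here we used (S9) and $L\epsilon_K\to\infty$.

By (S1), $R(u_k)>1-\alpha-\epsilon_k\ge S^2-2\epsilon_K$ on $I$. Averaging over $I$ gives $(S-C/M)\,G\le3\epsilon_K$. For large $M$, this contradicts $G\ge cM\epsilon_K$. ∎

Since $S\le1-e^{-2/\alpha}$, we have proved $0<P_c<\alpha$.

## IV. The leading law and the threshold

Two clusters that are not large can always merge. Hence

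$$P=1-Q^2+Y-2\Pr(X\le h,\ X'>k-X).$$

Insert $P\le1-Q^2+Y$ into (S2), and use Lemma 3 and (S5). This gives

$$u_k-u_{k-1}\le Ck^{-1-\beta}+Cy_k,\qquad \tau_K:=u_c-u_K\le C\epsilon_K .\tag{S10}$$

It follows that

$$\int_{u_K}^{u_{2K}}T_w\,du\le CK^{-1-\beta}\sum_{K<k\le2K}T_w(u_k)+\frac CK\sup_{u\ge u_K}T_w .\tag{S11}$$

*Proof of Theorem 1.* With $L=k^\lambda$, Lemma 2 gives $|P-P_c|\le Y+2T_L+o(1)$. By (S5), (S7) and Markov's inequality, $y_k=o(k^{-1-\beta})$ and $T_L(u_k)=o(1)$ outside a set of $k$ of density zero.

Along the remaining $k$, the mean of $P$ over stage $k$ tends to $P_c$. Then (S2) yields

$$u_k-u_{k-1}\sim\frac{\beta u_c\epsilon_k}{\kappa k},\qquad p_k-p_{k-1}\sim\frac{\beta A\epsilon_k}{k}.$$

By (S10) and (S5), the exceptional stages beyond $K$ last $o(\epsilon_K)$ in total. Summing over $k>K$ proves Eq. (2). ∎

*Proof of Theorem 2.* By Lemma 2 with $L=k^\lambda$, the mass that is not large concentrates at $j/k=0$. Sizes in $(h,k/2]$ have phases tending to $x$, so their mass vanishes. For $k/2<j\le k$ we have $j/k=2^{-\{\log_2k-\log_2j\}}$. The integrand in Eq. (3) is continuous away from $\theta=x$, so Lemma 1 applies. ∎

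*Proof of Proposition (b).* The rule ensures that at least $\alpha U$ of the first $U$ links are accepted. Fix $\eta>0$ and a large $K$. At the end of stage $K$, mark the nodes in clusters larger than $h(u_K)$. Between then and step $(u_c+\eta)N$, at least $(\alpha\eta-o(1))N$ links are accepted.

A sampled link has an unmarked end with probability $1-Q(u_K)^2+o(1)$. It lies inside a cluster with probability at most $C_1/N$. Every other accepted link merges two clusters containing marked nodes, which happens at most $3N/K$ times.

Suppose that $C_1\le\rho N$ throughout, with probability bounded away from zero. Azuma's inequality then forces

$$\alpha\eta\le\big(1-Q(u_K)^2+\rho\big)(\eta+\tau_K)+3/K .$$

Letting $K\to\infty$ gives $\rho\ge\kappa$. The link density at step $(u_c+\eta)N$ is at most $p_c+\eta+o(1)$, and $\eta$ is arbitrary. ∎

## V. Small clusters and clusters at the cap

**Lemma 4.** *There is $\delta\in(0,1/10)$ such that $v_j(u)\le Cj^{-4}$ whenever $j\le\delta k(u)$.*

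*Proof.* Fix $M$, take $L$ large, and set $K=2ML$ and $\chi_r=\sum_{j\le L}j^rv_j$. For $u\ge u_K$, Eq. (1) and (S8) give

$$\dot\chi_1\le2\chi_1^2,\qquad \dot\chi_r\le C_r\chi_1\chi_r-S\chi_{r+1}\mathbf 1_{\rm light}.$$

By Lemma 2, $S_L$ increases by $o(1)$ in block $K$. So (S8) shows that $\chi_1=o(1/\epsilon_K)$ at some time in that block. Since $\tau_K\le C\epsilon_K$, the first inequality preserves this bound up to $u_c$. In particular, $\int_{u_{2K}}^{u_c}\chi_1\,du=o(1)$.

Suppose that $\chi_r\le C_r\epsilon_K^{-r}$ after $u_{2^rK}$. Integrate the second inequality over the next block. At some light time in it, $\chi_{r+1}\le C\epsilon_K^{-r-1}$. Gronwall's inequality preserves this up to $u_c$, within a factor $1+o(1)$.

By induction, $v_L\le\chi_r/L^r\le C_rL^{-r(1-\beta)}$ once $k>2^{r+1}ML$. Choose $r\ge4/(1-\beta)$. ∎

By Lemmas 2 and 4 and dominated convergence, $1-S=\sum_jv_j^*$ and $\chi_*<\infty$. So the two definitions of $S$ agree.

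**Lemma 5.** *For fixed $j$, $T_j(u)\to0$ as $u\uparrow u_c$.*

*Proof.* Let $k=k(u)$ and $L=\delta k/2$. Consider the time window $[u-a/k,u]$ with $a$ fixed. By (S2), the cap is $k-O(k^\beta)$ throughout.

*Step 1: no single size near $k/2$ carries appreciable mass.* If two clusters larger than $L$ merge to a size $i\le2k/3$, one of them lies in $(L,h]$. That range has mass $o(1)$. So for $i\le2k/3$,

$$\dot v_i\le2i\sum_{m\le L}v_m(v_{i-m}-v_i)+o(k).$$

Run a chain backward through the window, starting from $i$ and stepping from $i'$ to $i'-m$ at rate $2i'v_m$ for $m\le L$. Let $Z$ be its total displacement. Duhamel's formula gives

$$v_i(u)\le\mathbb E\,v_{i-Z}(u-a/k)+o(1)\le\max_n\Pr(Z=n)+o(1).$$

Suppose that $i\ge k/3$. By Lemma 4, $Z$ is within $o(1)$ in total variation of $\sum_mmN_m$, where the $N_m$ are independent Poisson variables with means $2a(i/k)v_m^*$. The largest atom of this sum is at most that of $N_1$, which is $O(a^{-1/2})$.

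Since $a$ is arbitrary, and Lemma 2 covers $L<i<k/3$, we obtain $\max_{L<i\le2k/3}v_i\to0$.

*Step 2: sizes near the cap.* By (S10), we can fix $a$ so large that the cap at the start of the window is at most $k-k^\beta$. In any merger, the smaller partner has size at most $k/2$. So Step 1 gives, for every $i\le k$,

$$\dot v_i\le2k\sum_{m\le L}v_mv_{i-m}+o(k).$$

Put $z=\max_{i\le k}v_i/(1+k-i)$. Initially $z\le k^{-\beta}$. Moreover, $v_{i-m}\le z(1+k-i)(1+m)$, and $\sum_{m\le L}(1+m)v_m\le C$. Thus $z$ grows at rate at most $Ckz+o(k)$. Gronwall's inequality gives $z(u)\to0$, and $T_j\le j^2z$. ∎

## VI. The log-periodic correction

*Proof of Theorem 3.* Let $L=K^\lambda$, held fixed for $u\ge u_K$. We first show that the cap blocks few small clusters:

$$\int_{u_K}^{u_c}\sum_{j\le L}jv_jT_j\,du=o(1/K).\tag{S12}$$

Apply (S4) to a block $K'\ge K$ with cutoff $L'=K'^\lambda$. Lemma 4 bounds $\chi$. By (S7) and (S11), the integral of $T_{2L'}$ over the block is $o(\epsilon_{K'})$. Hence, uniformly in $j\le L$,

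$$\sum_{K'<k\le2K'}T_j(u_k)\le CjK'^{1-\lambda}+o(K'^{1-\beta}).$$

Insert this in (S11) and sum over dyadic blocks. Since $\lambda+\beta>1$ and $2\beta\ge1$,

$$\int_{u_K}^{u_c}T_j\,du\le j\cdot o(1/K)+\frac CK\sup_{u\ge u_K}T_j .$$

Now $jv_j\le Cj^{-3}$, so Lemma 5 and dominated convergence prove (S12).

Let $D=\sum_{j\le L}v_j/j$. Equation (1) and Lemma 4 give

$$-\dot D=1-S_L^2-2\sum_{j\le L}v_jT_j+O(L^{-3}),\qquad \dot S_L=2\sum_{j\le L}jv_j(S_L-T_j)+O(L^{-2}).$$

The error terms come from two clusters of size at most $L$ merging to a size above $L$.

At $u_c$ we have $S_L=S+O(L^{-3})$. Also $\chi=\chi_*+o(1)$ and $S_L=S+o(1)$ uniformly after $u_K$. Integrating the second equation with (S12) gives

$$S_L(u)=S-2S\chi_*(u_c-u)+o(\epsilon_K).$$

Since $\epsilon_K^2=O(1/K)$, the first equation then gives

$$D(u_K)-D(u_c)=P_c\tau_K+2S^2\chi_*\tau_K^2+o(1/K).$$

It remains to count the clusters larger than $L$. As $u\uparrow u_c$, their number per node tends to $O(L^{-4})$. At $u_K$ there are three contributions:

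- sizes in $(L,\delta K]$ contribute $O(L^{-4})$, by Lemma 4;
- sizes in $(\delta K,h]$ contribute $o(1/K)$, by Lemma 2;
- large clusters contribute $[\Phi(\log_2K)+o(1)]/K$, by Theorem 2.

Because $p=1-\sum_jv_j/j$, we conclude that

$$p_c-p_K=P_c\tau_K+E,\qquad E=2S^2\chi_*\tau_K^2+\frac{\Phi(\log_2K)}{K}+o(1/K).$$

We also have the exact relation $p_c-p_K=(\alpha+\epsilon_K)\tau_K-\epsilon_Ku_c$. Thus $\tau_K=(\epsilon_Ku_c+E)/(\kappa+\epsilon_K)$, and

$$p_c-p_K=A\epsilon_K-\frac A\kappa\,\epsilon_K^2+\frac\alpha\kappa\,E+o(1/K).$$

Substituting $\tau_K\sim u_c\epsilon_K/\kappa$ in $E$ gives Eq. (4). ∎

## VII. Nonvanishing oscillations

*Proof of Theorem 4.* For small $\alpha$ we have $k_0=2$. In stage 2, $v_1=1/(1+2u)$, so $v_2(u_2)=1-g_2$ and $p_2=(1-g_2)/2$. By (S2),

$$u_k-u_{k-1}\ge p_2\,(1/g_k-1/g_{k-1})\ge c\,\alpha^{-1}k^{-1-\beta},$$

with $c$ independent of $\alpha$. So the constant in (S6) is uniform for small $\alpha$, and every fixed stage becomes arbitrarily long as $\alpha\to0$.

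We claim that $v_K(u_K)\to1$ for each fixed $K=2^n$. This holds for $K=2$. Suppose that $v_K(u_K)=1-e$ with $e\to0$.

Up to $u_{2K}$, a size strictly between $K$ and $2K$ can be formed only by a merger involving a cluster smaller than $K$. There are at most $e$ such mergers per node. So the mass outside the sizes $K$ and $2K$ stays below $(2K+1)e$.

In stage $2K$, (S3) gives $\int v_K^2\,du\le1/K$, while the duration of the stage diverges. Hence $v_K=o(1)$ at some time in that stage. Since $v_{2K}$ cannot decrease there, $v_{2K}(u_{2K})\to1$. This proves the claim.

For each test function $f$ of Lemma 1 and each large $K=2^n$, (S6) now gives

$$\limsup_{\alpha\to0}\Big|\int f\,d\mu-f(0)\Big|\le CK^{-1/q}.$$

Letting $n\to\infty$ completes the proof. ∎
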